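\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hspace{0.1in}\rule{1.5mm}{3.5mm}}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\proof{\smallskip\noindent{\bf Proof:} }
\def\bC{{\mathbb C}}
\def\bZ{{\mathbb Z}}
\def\bE{{\mathbb E}}
\def\sq{\subseteq}

\title{On the critical exponent in the analytic zero divisor problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract.} We extend Elek's theorem on analytic zero divisors
from $L^2$ to $L^p$, $p\le 2d/(d-1)$, for finitely generated amenable groups of
growth degree $d$. The extension remains true after taking products with
amenable groups and for random coefficients, and in both of these forms the
exponent is optimal for every group.

\section{Introduction}
Throughout, $G$ is an infinite finitely generated group and $2\le p<\infty$.
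The group algebra $\bC G$ acts by left convolution on all functions
$G\to\bC$, in particular on the space $L^p(G)$ of $p$-summable ones. Linnell
and Puls \cite{LP} studied the following question.
\begin{problem}
Suppose that $G$ has no torsion. Can a nonzero element of $\bC G$ annihilate a
nonzero element of $L^p(G)$?
\end{problem}
The case $p=2$ is the subject of Linnell's analytic zero divisor conjecture.
Elek \cite{Ele} proved that if $G$ is amenable, with or without torsion, then an
element of $\bC G$ which annihilates a nonzero $L^2$-function also annihilates
a nonzero element of $\bC G$. There are related results for modules
\cite[Theorem 6.37]{Luc} and for random operators \cite{LV,Vep}, all in the
Hilbert space setting. For $G=\bZ^d$, $d\ge2$, Fourier analysis shows that the
answer to Problem 1 is yes exactly when $p>2d/(d-1)$ \cite{Pul,LP}. For
nonabelian free groups it is yes for all $p>2$ \cite{LP}. We know of no earlier
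extension of Elek's theorem to an exponent $p>2$ for a finitely generated group
that is not virtually abelian.

Let $B_R$ be the ball of radius $R$ about the unit $e$ in a right invariant
word metric, and let
$$d=\liminf_{R\to\infty}\frac{\log|B_R|}{\log R}\in[1,\infty]$$
be the growth degree. If $d<\infty$, then $G$ is virtually nilpotent
\cite{Gro,DW}, $d$ is an integer and $|B_R|\asymp R^d$ \cite{Bas}. We call $p$
{\it admissible} if
$$p\le\frac{2d}{d-1}\,,$$
where the right hand side means $\infty$ for $d=1$ and $2$ for $d=\infty$.

\begin{theorem}
Suppose that $G$ is amenable and $p$ is admissible. Let $\alpha\in\bC G$ and
$\beta\in L^p(G)$ satisfy $\alpha\beta=0$. Then for every finite $E\sq G$ there
is $\gamma\in\bC G$ with $\alpha\gamma=0$ and $\gamma=\beta$ on $E$. If
$d<\infty$, the hypothesis $\beta\in L^p(G)$ can be weakened to
\begin{equation}\label{growth}
\liminf_{R\to\infty}\frac1R\sum_{g\in B_R}|\beta(g)|^2=0\,.
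\end{equation}
\end{theorem}
Torsion free virtually nilpotent groups satisfy the classical zero divisor
conjecture \cite{KLM}, so for them the answer to Problem 1 is no for all
admissible $p$. For the discrete Heisenberg group this is the range $p\le8/3$.
Amenability alone gives nothing beyond $p=2$.

\begin{theorem}
If $G$ contains a free subsemigroup of rank two, then some $\alpha\in\bC G$ is
injective on $L^2(G)$ and annihilates a nonzero element of
$\bigcap_{p>2}L^p(G)$. Consequently, for elementary amenable $G$, Elek's theorem
extends to some $p>2$ if and only if $G$ is virtually nilpotent.
\end{theorem}

Our proof of Theorem 1 works in two wider settings, and in these we determine
the exact range of $p$ for every amenable group. For a group $H$, let
$L^p(G,L^2(H))$ consist of the functions $\beta$ on $G\times H$ with
$\sum_g\|\beta(g,\cdot)\|_2^p<\infty$. By a {\it random operator} on $G$ we
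mean a random complex matrix $(A(g,h))_{g,h\in G}$ whose law is invariant under
right translations, and for which there is a constant $w$ such that $A(g,h)=0$
unless $gh^{-1}\in B_w$. The deterministic ones are the elements of $\bC G$.

\begin{theorem}
For amenable $G$ the following are equivalent.
\begin{enumerate}
\item[(a)] The exponent $p$ is admissible.
\item[(b)] For every finitely generated amenable group $H$, an element of
$\bC[G\times H]$ with nonzero kernel in $L^p(G,L^2(H))$ has nonzero kernel in
$\bC[G\times H]$.
\item[(c)] For every random operator $A$ on $G$, almost surely, if $A$ has
nonzero kernel in $L^p(G)$, then it has nonzero kernel in $\bC G$.
\end{enumerate}
\end{theorem}
For elements of $\bC G$ itself, condition (\ref{growth}) is sharp on every
group of polynomial growth (see Section 3). The range of $p$ is sharp for the
groups of Theorem 2 and, by applying \cite{Pul} to a subgroup $\bZ^d$, for
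virtually abelian groups. We have not been able to decide whether the
counterexamples for inadmissible $p$ can always be found in $\bC G$. This remains
open for the Heisenberg group, for instance.

\section{The local dimension of the kernel}
The von Neumann dimension used in \cite{Ele} has no well-behaved analogue for
$p>2$ \cite{MP}, so we work in finite dimensions. Counting dimensions up to a
boundary error is a familiar device \cite{DS,DM,Ele,Vep}. We apply it to the
space of all solutions, with no growth condition, and keep track of the error.

For a finite set $F\sq G$ put $\|f\|_F^2=\sum_{g\in F}|f(g)|^2$,
$$\partial_rF=\{g\in F\mid B_rg\not\sq F\}\,,\qquad \partial F=\partial_1F\,.$$
Then $|\partial_rF|\le|B_r||\partial F|$. Given a matrix $A$ with $A(g,h)=0$ for
$gh^{-1}\notin B_w$, define
$$Z=\{f:G\to\bC\mid Af=0\}\,,\qquad Z_0=Z\cap\bC G\,,$$
and for finite sets $E\sq F$,
$$q_E(f)=\min_{\gamma\in Z_0}\|f-\gamma\|_E\,,\qquad
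\kappa(E,F)=\sup\{q_E(f)^2\mid f\in Z,\ \|f\|_F\le1\}\,.$$
The number $\kappa(E,F)$ does not increase when $F$ is enlarged. It is a Borel
function of $A$, since $Z|_F$ and $Z_0|_E$ are monotone limits of subspaces
determined by finite linear systems.

\begin{lemma}
If $E=B_\ell$, then
$\sum_{g\in F\setminus\partial_\ell F}\kappa(Eg,F)\le|E|\,|\partial_{2w}F|$.
\end{lemma}
\proof
If $f\in Z$ vanishes on $\partial_{2w}F$, then $f1_F\in Z_0$, because a ball of
radius $w$ either lies in $F$ or meets $F$ only inside $\partial_{2w}F$. Let
$X\sq Z|_F$ consist of the restrictions of such functions, and let $Y$ be its
orthogonal complement in $Z|_F$. Then $\dim Y\le|\partial_{2w}F|$. Let $P_Y$ be
the orthogonal projection of $L^2(F)$ onto $Y$. For $f\in Z$ with $\|f\|_F\le1$
and $Eg\sq F$,
$$q_{Eg}(f)^2\le\|P_Y(f|_F)\|_{Eg}^2\le\sum_{h\in Eg}\langle P_Y1_h,1_h\rangle\,.$$
Each $h$ lies in at most $|E|$ of the sets $Eg$, and the trace of $P_Y$ is
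$\dim Y$.\qed

\begin{proposition}
Let $A$ be a random operator and let $F_k$ be nonempty finite sets with
$\varepsilon_k=|\partial F_k|/|F_k|\to0$. Almost surely, every $f\in Z$ with
\begin{equation}\label{folner}
\lim_{k\to\infty}\varepsilon_k\|f\|^2_{F_kF_k^{-1}}=0
\end{equation}
agrees on each finite set with an element of $Z_0$.
\end{proposition}
\proof
It is enough to treat a fixed ball $E=B_\ell$. For large $k$, at least half of
the elements $g\in F_k$ lie outside $\partial_\ell F_k$. For these,
$E\sq F_kg^{-1}\sq F_kF_k^{-1}$, so invariance gives
$$\bE\,\kappa(Eg,F_k)=\bE\,\kappa(E,F_kg^{-1})\ge\bE\,\kappa(E,F_kF_k^{-1})\,.$$
By Lemma 1, $\bE\,\kappa(E,F_kF_k^{-1})\le2|E||B_{2w}|\varepsilon_k$. Fatou's lemma
shows that $\liminf_k\kappa(E,F_kF_k^{-1})/\varepsilon_k<\infty$ almost surely.
On this event, (\ref{folner}) and the inequality
$q_E(f)^2\le\kappa(E,F_kF_k^{-1})\|f\|^2_{F_kF_k^{-1}}$ force $q_E(f)=0$.\qed

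\section{The proof of Theorem 1}
If $p=2$, apply Proposition 1 with any F\o lner sequence. Now let $d<\infty$. For
each positive integer $R$ there is $j\in(R,2R]$ with
$$|\partial B_j|\le|B_j\setminus B_{j-1}|\le|B_{2R}|/R\le C|B_j|/R\,.$$
Take $F_R=B_j$. Then $\varepsilon_R\le C/R$ and $F_RF_R^{-1}\sq B_{4R}$. So
(\ref{growth}) gives (\ref{folner}) along a subsequence, and Proposition 1
applies to $A=\alpha$.

If $p$ is admissible, then $d(1-2/p)\le1$. For $\beta\in L^p(G)$ and finite
$K\sq G$, H\"older's inequality gives
$$\|\beta\|_{B_R}^2\le\|\beta\|_K^2+|B_R|^{1-2/p}\|\beta1_{G\setminus K}\|_p^2
\le\|\beta\|_K^2+CR\,\|\beta1_{G\setminus K}\|_p^2\,.$$
As $K$ is arbitrary, $\|\beta\|^2_{B_R}=o(R)$. Thus every $\beta\in L^p(G)$
satisfies (\ref{folner}) along the whole sequence $F_R$.\qed

\medskip
One cannot replace (\ref{growth}) by $\|\beta\|_{B_R}^2=O(R)$. Indeed, take a
nilpotent subgroup of finite index and an element $s$ of it which has infinite
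order in its abelianization. The indicator function $\beta$ of $\langle s\rangle$
satisfies this bound and $(1-s)\beta=0$, but $1-s$ is injective on $\bC G$.

\section{The proof of Theorem 2}
We use the recursion behind the Rudin--Shapiro polynomials. Let $a,b$ freely
generate a subsemigroup, and consider the unitary matrix
$$U=\frac1{\sqrt2}\begin{pmatrix}a&b\\a&-b\end{pmatrix}.$$
For $n\ge1$, each entry of $U^n$, and hence of $U^{-n}=(U^n)^*$, is a combination
of $2^{n-1}$ distinct group elements with coefficients $\pm2^{-n/2}$. Therefore
$U^n\to0$ weakly, and $U$ has no eigenvector in $L^2(G)^2$. For $\xi=(1_e,0)^T$ we
also get $\|U^n\xi\|_p=2^{|n|(1/p-1/2)}$. So if $|\lambda|=1$, the series
$v_\lambda=\sum_{n\in\bZ}\lambda^{-n}U^n\xi$ converges in $L^p(G)^2$ for all $p>2$,
and $Uv_\lambda=\lambda v_\lambda$. The average of $v_\lambda$ over the circle is
$\xi$, so we can fix $\lambda$ with $v_\lambda\ne0$. Put $\tau=\sqrt2\lambda$ and
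$$\alpha=2ba+\tau(a-b)-\tau^2\,.$$
For $v=(v_1,v_2)^T$, the equation $Uv=\lambda v$ is equivalent to
$v_2=b^{-1}(\tau-a)v_1$ and $\alpha v_1=0$. Hence $\alpha$ is injective on
$L^2(G)$ and annihilates the first coordinate of $v_\lambda$, which is nonzero.

A finitely generated elementary amenable group is virtually nilpotent or
contains a free subsemigroup of rank two \cite{Cho}. Together with Theorem 1,
this gives the last assertion.\qed

\section{Zero divisors from random walks}
In this section we construct the counterexamples to (b). We need a decay
estimate for random walks with long jumps. Estimates of this kind are known
(see \cite{SZ} for nilpotent groups); we include a proof by Nash's method.

\begin{lemma}
Let $0<D<d$. There are $s_1,\dots,s_l\in G$ and $\eta>0$ with the following
property. If $\nu$ is a probability measure on $\{0,1,2,\dots\}$ with
$\inf_j(1+j)^{2+\eta}\nu(j)>0$, then the convolution powers of
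$\mu=l^{-1}\sum_{i,j}\nu(j)s_i^j$ satisfy $\|\mu^n\|_\infty=O(n^{-D})$.
\end{lemma}
\proof
Put ${\cal E}(f)=\sum_g\mu(g)\|f-gf\|_2^2$. We first find, for all $t\ge1$, finite
sets $\Sigma_t$ such that
\begin{equation}\label{sigma}
|\Sigma_t|\ge ct^D\,,\qquad\|f-gf\|_2^2\le Ct\,{\cal E}(f)\quad(g\in\Sigma_t)\,.
\end{equation}
If $d=\infty$, let the $s_i$ be the generators of $G$, $\eta=1$ and
$\Sigma_t=B_{\sqrt t}$.

If $d<\infty$, let the $s_i$ generate a nilpotent subgroup $N$ of finite index.
Set $1+\eta=d/D$ and $R=\lceil t^{1/(1+\eta)}\rceil$. For $s=s_i$ and
$0\le j\le R<m\le2R$ we have $\|f-s^{\pm j}f\|_2\le\|f-s^mf\|_2+\|f-s^{m-j}f\|_2$.
Squaring and averaging over $m$,
$$\|f-s^{\pm j}f\|_2^2\le\frac4R\sum_{m=1}^{2R}\|f-s^mf\|_2^2\le CR^{1+\eta}{\cal E}(f)\,.$$
So it suffices to find $R^d$ elements, each a product of boundedly many
powers $s_i^j$ with $|j|\le R$. Let $(N_k)$ be the lower central series of $N$. For each
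$k$ choose commutators of length $k$ in the $s_i$ which form a basis of
$(N_k/N_{k+1})\otimes{\mathbb Q}$. Let $x$ be one of them and $0\le m<R^k$. Expand
$m$ in base $R$. By multilinearity, $x^m$ is congruent modulo $N_{k+1}$ to a
product $x(m)$ of $k$ commutators of length $k$ in powers $s_i^j$, $0\le j\le R$.
Multiply together one $x(m)$ for each $x$, in order of increasing $k$. The
exponents $m$ can be read off from the product, successively modulo
$N_2,N_3,\dots$. Since $d=\sum_kk\,{\rm rank}(N_k/N_{k+1})$ \cite{Bas}, we obtain
$R^d$ distinct elements. This proves (\ref{sigma}).

Now let $f=\mu^n$ and $x_n=\|f\|_2^2\le1$. The average of $gf$ over $g\in\Sigma_t$
has $L^2$-norm at most $|\Sigma_t|^{-1/2}$, so $x_n\le2Ct\,{\cal E}(f)+2/(ct^D)$.
Taking $t$ to be a large constant times $x_n^{-1/D}$, we get
${\cal E}(f)\ge c'x_n^{1+1/D}$. Hence
$$x_n-x_{n+1}=\frac12\sum_{g,h}\mu(g)\mu(h)\|gf-hf\|_2^2\ge\mu(e)\,c'x_n^{1+1/D}\,,$$
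and $x_n=O(n^{-D})$. Finally,
$\|\mu^{2n+1}\|_\infty\le\|\mu^{2n}\|_\infty\le x_n$.\qed

\begin{proposition}
If $p$ is not admissible, there are a finitely generated metabelian group $H$
and $\alpha\in\bC[G\times H]$ which is injective on $\bC[G\times H]$ but not on
$L^p(G,L^2(H))$.
\end{proposition}
\proof
Choose $D<d$ with $D(1-2/p)>1$, then $s_i$ and $\eta$ by Lemma 2, and an integer
$m\ge1/(2\eta)$. Let $u,v,t$ generate infinite cyclic groups, and put
$K=\langle u\rangle\times\langle v\rangle\times\bZ/l$ and $H=K\wr\langle t\rangle$.
Identify $K$ with one coordinate of the base group. With $e_1,\dots,e_l$ the
minimal idempotents of $\bC[\bZ/l]$, define
$$\sigma=u\sum_ie_is_i\,,\qquad r=1-\Big(\frac{2-v-v^{-1}}4\Big)^m,\qquad
\alpha=1-r\sigma-(\sigma-r)t\,.$$
Write the elements of $H$ as $t^nx$ with $x$ in the base group, and take the
Fourier transform in $x$. The dual of the base group is a probability space, so
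a function $\beta:G\to L^2(H)$ becomes a sequence $(\beta_n)_{n\in\bZ}$ of random
functions on $G$, with $\|\beta(g,\cdot)\|_2^2=\sum_n\bE|\beta_n(g)|^2$. The groups
$t^{-n}Kt^n$ are the distinct coordinates of the base group. Therefore
$$(\alpha\beta)_n=(1-r_n\sigma_n)\beta_n-(\sigma_n-r_n)\beta_{n-1}\,,$$
where $\sigma_n=u_ns_{i_n}$ and $r_n=1-\sin^{2m}(\pi\theta_n)$, and all the variables
$u_n,\theta_n,i_n$ are independent and uniform in the unit circle, $[0,1]$ and
$\{1,\dots,l\}$ respectively. Almost surely $0\le r_n<1$, so $1-r_n\sigma_n$ is
invertible in $L^1(G)$. By considering the least $n$ with $\beta_n\neq0$, we see that
$\alpha$ is injective on $\bC[G\times H]$.

The element
$$W_n=(1-r_n\sigma_n)^{-1}(\sigma_n-r_n)=-r_n+(1-r_n^2)\sum_{j\ge1}r_n^{j-1}u_n^js_{i_n}^j$$
of $L^1(G)$ is unitary. Define $\beta_n$ for all $n\in\bZ$ by $\beta_0=1_e$ and
$\beta_n=W_n\beta_{n-1}$. Let
$$\nu(0)=\bE\,r_0^2>0\,,\qquad\nu(j)=\bE\,(1-r_0^2)^2r_0^{2j-2}\quad(j\ge1)\,.$$
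This is a probability measure. The event $1/(4j)\le1-r_0\le1/(2j)$ has
probability at least $cj^{-1/(2m)}$, so $\nu(j)\ge c'j^{-2-\eta}$ and Lemma 2
applies. Parseval's identity in the variables $u_n$ gives, by induction on $n\ge0$,
$$\bE|\beta_n(g)|^2=\mu^n(g)\,,\qquad\bE|\beta_{-n}(g)|^2=\mu^n(g^{-1})\,.$$
The norms $\|\mu^n\|_{p/2}\le\|\mu^n\|_\infty^{1-2/p}=O(n^{-D(1-2/p)})$ are summable.
Hence $(\beta_n)$ defines a nonzero $\beta\in L^p(G,L^2(H))$, and
$\alpha\beta=0$.\qed

\section{A random network of linear equations}
We turn to the counterexamples to (c).

\begin{proposition}
If $p$ is not admissible, there is a random operator on $G$, with entries in a
fixed finite set, which is almost surely injective on $\bC G$ and has nonzero
kernel in $L^p(G)$ with positive probability.
\end{proposition}
\proof
We arrange unknowns in sparser and sparser levels, each unknown being a
combination of unknowns on the next level. Such a system has no nonzero
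finitely supported solution. Random signs produce an $L^p$-solution, and
sparseness lets us transmit the values along paths in $G$.

Since $(d-1)(p/2-1)>1$, we can fix real numbers $a>1$ and $b>0$ with
$$a+b<d\,,\qquad b(p/2-1)>a\,.$$
Fix an integer $L\ge8$ such that
\begin{equation}\label{L}
(5p)^p\,8^{3/2}L^{a-b(p/2-1)}<1\,,
\end{equation}
and an integer $t$ with $(a-1)t\ge7a+b+1$. Two large integers, first $k$ and then
$n_0$, will be chosen below. Put $N=(2k+2)t$. The constants in $O(\cdot)$ will not
depend on $n$ or $n_0$. For $n\ge n_0$ choose $S_n\sq B_{L^n}$ of size
$\lceil L^{(a+b)n}\rceil$, which is possible for large $n_0$, and set
$$\delta_n=L^{-an}\,,\qquad m_n=\delta_n|S_n|\ge L^{bn}\,.$$
For each $s\in G$ fix a geodesic $[s]\sq G$ from $e$ to $s$.

\medskip\noindent{\it Step 1: the graph.}
Independently for all $g\in G$ and $n\ge n_0$, declare $(g,n)$ to be a {\it vertex},
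of position $g$ and level $n$, with probability $\delta_n$. Let $V_n$ be the set of
vertices of level $n$ and $V=\bigcup V_n$. The {\it candidates} of a vertex
$(g,n-1)$ are the vertices $(sg,n)$ with $s\in S_n$. Call $(g,n-1)$ {\it active} if
it has at least $m_n/2$ candidates, none of which is a candidate of more than
$2\delta_{n-1}|S_n|$ vertices. Each active vertex sends $k$ arrows to uniformly
chosen candidates, all choices being independent given $V$. The {\it wire} of an
arrow from $(g,n-1)$ to $(sg,n)$ is $[s]g$. Let $U(z)\sq G$ consist of the position of
the vertex $z$ and the wires of all arrows into $z$.

Let $P(x,z)$ be the number of arrows from $x$ to $z$ divided by $k$, and put
$$\pi(y,z)=\sum_{j\ge0}P^j(y,z)\,,\qquad\Lambda(z)=\sum_{y\in V}|U(y)|\,\pi(y,z)\,.$$
Thus $\pi(y,z)$ is the probability that the random walk along arrows from $y$ visits
$z$, and $\sum_{z\in V_n}\pi(y,z)\le1$. Write $z_n=(e,n)$ and $o=z_{n_0}$. All our
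functions are understood to vanish at pairs which are not vertices. For $z\in V_n$
the numbers $Q(x,z)=\bE(P(x,z)\mid V)$ satisfy
\begin{equation}\label{Q}
Q(x,z)\le2/m_n\,,\qquad\sum_xQ(x,z)\le4L^a\,.
\end{equation}

Given $V$, the number of arrows into $z$ is a sum of independent indicators with
mean at most $4kL^a$, so its $L^3$-norm is at most $8kL^a$. Also
$$\Lambda(z)\le1+\sum_xP(x,z)\big(kL^n+\Lambda(x)\big)\,,$$
and given $V$ the values $\Lambda(x)$, $x\in V_{n-1}$, are independent of the arrows
into $V_n$. By Minkowski's inequality, the $L^3$-norm of $\Lambda(z)$ given $V$ is at
most $\lambda_n$, where $\lambda_{n_0}=1$ and $\lambda_n=1+8L^a(kL^n+\lambda_{n-1})$.
Hence $\lambda_n=O((8L^a)^n)$ and
\begin{equation}\label{load}
\bE\,\Lambda(z_n)^3\le\delta_n\lambda_n^3=O(8^{3n}L^{2an})\,.
\end{equation}
If $\phi\ge0$ is a function on $V$ depending equivariantly on the graph, then
translating $z$ to $z_n$ gives
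\begin{equation}\label{mt}
\bE\sum_{z\in V_n}\pi(o,z)\phi(z)=\bE\sum_{y\in V_{n_0}}\pi(y,z_n)\phi(z_n)
\le\bE\,\Lambda(z_n)\phi(z_n)\,.
\end{equation}

Next let $M_n=\bE\sum_{z\in V_n}\pi(o,z)^{p-1}$. Rosenthal's inequality \cite{Ros}
states that $\bE(\sum X_i)^q\le C_q\big((\sum\bE X_i)^q+\sum\bE X_i^q\big)$ for
independent $X_i\ge0$ and $q\ge1$. Given $V$ and the arrows into lower levels,
$\pi(o,z)$ is such a sum: each of the $k$ arrows from an active $x\in V_{n-1}$
contributes $\pi(o,x)/k$ with probability $Q(x,z)$. Summing over $z$ and using
(\ref{Q}),
$$M_n\le C_{p-1}\big((2/m_n)^{p-2}+k^{2-p}M_{n-1}\big)\,.$$
Fix $k$ with $C_{p-1}k^{2-p}\le\frac12L^{-b(p-2)}$. Then $M_n\le CL^{-b(p-2)n}$, where
$C$ may depend on $n_0$. By the Cauchy--Schwarz inequality, (\ref{mt}) with
$\phi=\Lambda^2$, and (\ref{load}),
\begin{equation}\label{main}
\bE\sum_{z\in V_n}\Lambda(z)\pi(o,z)^{p/2}\le\big(M_n\,\bE\,\Lambda(z_n)^3\big)^{1/2}
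\le C'\big(8^{3/2}L^{a-b(p/2-1)}\big)^n.
\end{equation}

\medskip\noindent{\it Step 2: crowded points.}
Call $g\in G$ {\it $n$-crowded} if $B_{4N}g$ meets $U(z)$ for more than $N$ vertices $z$
of level at least $n$. Then one of two things happens. The first is that $t$ of
these vertices have their position in $B_{4N}g$, which has probability $O(L^{-atn})$.
The second is that $B_{4N}g$ meets the wires of $(2k+1)t$ arrows with distinct heads of
level at least $n$. Each of these arrows shares an endpoint with at most $2k$ of the
others, so some $t$ of them have $2t$ distinct endpoints.

The probability that two prescribed pairs $(g',j-1)$ and $(sg',j)$ are vertices joined
by an arrow is at most $2k\delta_{j-1}\delta_j/m_j$, and these bounds multiply when all
endpoints are distinct. At most $|B_{4N}||S_j|(L^j+1)$ choices of $g'\in G$ and
$s\in S_j$ give a wire meeting $B_{4N}g$. So the second event has probability at most
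$$\Big(\sum_{j\ge n}2k|B_{4N}|(L^j+1)L^{-a(j-1)}\Big)^t=O(L^{-(a-1)tn})\,.$$

Call a vertex $(g,n)$ {\it good} if it is active and none of the $O(L^{(a+b+1)n})$
points of $\bigcup_{s\in S_{n+1}}[s]g$ is $n$-crowded. Call it {\it bad} otherwise. By
Chernoff's bounds, $z_n$ is an inactive vertex with probability at most
$\exp(-m_{n+1}/8)+|S_{n+1}|\exp(-m_{n+1}/3)$. By the choice of $t$, it is therefore a bad
vertex with probability $O(L^{-6an})$.

Let $h(x)$ be the probability, given the graph, that the walk along arrows from $x$
visits only good vertices. For good $x$ we have $h(x)=\sum_zP(x,z)h(z)$, and $h$
vanishes at bad vertices. Apply (\ref{mt}) to the indicator of the bad vertices, and
then H\"older's inequality. Since $L\ge8$,
$$\delta_{n_0}-\bE\,h(o)\le\sum_{n\ge n_0}O\big((8L^a)^nL^{-4an}\big)=O(\delta_{n_0}^2)\,.$$
We fix $n_0$ so large that $\bE\,h(o)>0$.

\medskip\noindent{\it Step 3: the solution.}
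From now on we keep only the good vertices and the arrows between them; $P$, $\pi$, $U$
and $\Lambda$ retain their old meaning. Give the arrows $\epsilon$ independent uniform
signs $\sigma_\epsilon$, and let $\bE_\sigma$ denote the average over the signs. Put
$$T(x,z)=k^{-1/2}\sum_{\epsilon:\,x\to z}\sigma_\epsilon\,,\qquad
u(y,z)=\sum_{j\ge0}T^j(y,z)\,.$$
For $z\in V_n$, $u(y,z)$ is a polynomial of degree at most $n$ in the signs. Distinct
paths give orthogonal monomials, so $\bE_\sigma u(y,z)^2\le\pi(y,z)$. Define
$$f_n(y)=\sum_{z\in V_n}u(y,z)h(z)u(o,z)\,,\qquad\Delta_n=f_n-f_{n-1}\quad(n>n_0)\,.$$
Then $f_{n_0}=h(o)1_o$. Moreover, $f_n=Tf_n$ below level $n$, and $f_n=0$ above level
$n$. If $y$ has level less than $n$, expand both factors $u$ along their last arrows
$\epsilon,\epsilon'$. As $h$ is harmonic, the terms with $\epsilon=\epsilon'$ add up to
$f_{n-1}(y)$. Thus
$$\Delta_n(y)=\frac1k\sum_{z\in V_n}h(z)\sum_{\epsilon\ne\epsilon'}
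\sigma_\epsilon\sigma_{\epsilon'}\,u(y,x_\epsilon)\,u(o,x_{\epsilon'})\,,$$
where $\epsilon,\epsilon'$ run over the arrows into $z$ and $x_\epsilon$ is the tail of
$\epsilon$. In particular $\bE_\sigma\Delta_n(o)=0$.

By Bonami's inequality \cite{Bon}, a polynomial $X$ of degree at most $j$ in independent
signs satisfies $\|X\|_q\le(q-1)^{j/2}\|X\|_2$ for $q\ge2$. With $q=4$ this gives
$\bE_\sigma\,u(y,x_\epsilon)^2u(o,x_{\epsilon'})^2\le9^n\pi(y,x_\epsilon)\pi(o,x_{\epsilon'})$.
Averaging first over the signs of the arrows into $V_n$, we obtain
$$\bE_\sigma\Delta_n(y)^2\le2\cdot9^n\sum_{z\in V_n}\pi(y,z)\pi(o,z)\,.$$
This also holds for $y\in V_n$, where $\Delta_n(y)=h(y)u(o,y)$. The degree of
$\Delta_n(y)$ is at most $2n$, so the inequalities of Bonami and Jensen yield
$$\bE_\sigma|\Delta_n(y)|^p\le(5p)^{pn}\sum_{z\in V_n}\pi(y,z)\pi(o,z)^{p/2}\,.$$
Multiply by $|U(y)|$ and sum over $y$. By (\ref{main}) and (\ref{L}),
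$\bE\sum_y|U(y)||\Delta_n(y)|^p$ decays exponentially. Hence $f_n$ converges, almost
surely and in this weighted norm, to a function $f$ with
\begin{equation}\label{f}
f=Tf\,,\qquad\sum_y|U(y)||f(y)|^p<\infty\,,\qquad\bE f(o)=\bE\,h(o)>0\,.
\end{equation}

\medskip\noindent{\it Step 4: the operator.}
Independently of everything above, take an invariant random maximal subset of $G$
with mutual distances greater than $2N$, for instance by greedy selection according
to independent uniform labels. Its Voronoi cells, with ties broken by the labels,
have at least $N$ elements and diameter at most $4N$.

For a good vertex $z$, let $U'(z)\sq U(z)$ consist of its position and the wires of the
arrows into $z$ from good vertices. A cell $c$ meets $U'(z)$ for at most $N$ good
vertices $z$. Indeed, take such a $z$ of least level $n$ and $g\in c\cap U'(z)$. Then
$g$ is the position of $z$ or lies on a wire leaving a good vertex of level $n-1$. In
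both cases $g$ is not $n$-crowded, and $c\sq B_{4N}g$.

We may therefore assign distinct points $g(z,c)\in c$ to all pairs $(z,c)$ with
$U'(z)\cap c\ne\emptyset$. The cells meeting $U'(z)$ form a finite connected graph under
adjacency. Choose a spanning tree of it, rooted at the cell $c_z$ which contains the
position of $z$. We make all these choices uniformly and independently. Now attach to
each point of $G$ one linear equation for a function $\beta$. At $g(x,c_x)$ it is
$$\beta(g(x,c_x))-\sum_zT(x,z)\,\beta(g(z,c_x))=0\,,$$
where $z$ runs over the heads of the arrows from $x$. The points $g(z,c_x)$ exist because
the wires leaving $x$ meet $c_x$. At $g(z,c)$ with $c\ne c_z$ the equation is
$\beta(g(z,c))-\beta(g(z,c'))=0$, where $c'$ is the parent of $c$ in the tree. At an
unassigned point $g$ it is $\beta(g)=0$.

The matrix $A$ of this system is a random operator with $w=8N+1$, and its entries lie in
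a fixed finite set. The formula $\beta(g(z,c))=f(z)$ identifies its kernel with the
space of solutions of $f=Tf$. A finitely supported solution is zero, as one sees on the
highest level of its support. The solution (\ref{f}) is nonzero with positive
probability, and it gives $\|\beta\|_p^p\le\sum_z|U(z)||f(z)|^p<\infty$.\qed

\section{The proof of Theorem 3}
By Propositions 2 and 3, each of (b) and (c) implies (a). Assume (a). In Section 3 we
found a single F\o lner sequence $F_k$ for which all $f\in L^p(G)$ satisfy
(\ref{folner}), so Proposition 1 gives (c).

For (b), choose nonempty finite sets $\Phi_k\sq H$ with
$|\partial\Phi_k|\le\varepsilon_k|\Phi_k|$, and generate $G\times H$ by the generators of
its factors. The sets $F_k'=F_k\times\Phi_k$ satisfy
$|\partial F_k'|\le2\varepsilon_k|F'_k|$. If $\beta\in L^p(G,L^2(H))$ and
$f(g)=\|\beta(g,\cdot)\|_2$, then
$$\varepsilon_k\|\beta\|^2_{F_k'(F_k')^{-1}}\le\varepsilon_k\|f\|^2_{F_kF_k^{-1}}\to0\,.$$
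Thus (b) follows from Proposition 1, applied to the group $G\times H$.\qed

\begin{thebibliography}{99}
\bibitem{Bas} H. Bass, The degree of polynomial growth of finitely generated
nilpotent groups, {\it Proc. London Math. Soc.} {\bf 25} (1972), 603--614.
\bibitem{Bon} A. Bonami, \'Etude des coefficients de Fourier des fonctions de
$L^p(G)$, {\it Ann. Inst. Fourier} {\bf 20} (1970), 335--402.
\bibitem{Cho} C. Chou, Elementary amenable groups, {\it Illinois J. Math.}
{\bf 24} (1980), 396--407.
\bibitem{DS} F. Delyon and B. Souillard, Remark on the continuity of the density
of states of ergodic finite difference operators, {\it Comm. Math. Phys.}
{\bf 94} (1984), 289--291.
\bibitem{DM} J. Dodziuk and V. Mathai, Approximating $L^2$ invariants of amenable
covering spaces: a combinatorial approach, {\it J. Funct. Anal.} {\bf 154}
(1998), 359--378.
\bibitem{DW} L. van den Dries and A. J. Wilkie, Gromov's theorem on groups of
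polynomial growth and elementary logic, {\it J. Algebra} {\bf 89} (1984), 349--374.
\bibitem{Ele} G. Elek, On the analytic zero divisor conjecture of Linnell,
{\it Bull. London Math. Soc.} {\bf 35} (2003), 236--238.
\bibitem{Gro} M. Gromov, Groups of polynomial growth and expanding maps,
{\it Publ. Math. IH\'ES} {\bf 53} (1981), 53--73.
\bibitem{KLM} P. H. Kropholler, P. A. Linnell and J. A. Moody, Applications of a
new $K$-theoretic theorem to soluble group rings, {\it Proc. Amer. Math. Soc.}
{\bf 104} (1988), 675--684.
\bibitem{LV} D. Lenz and I. Veseli\'c, Hamiltonians on discrete structures: jumps
of the integrated density of states and uniform convergence, {\it Math. Z.}
{\bf 263} (2009), 813--835.
\bibitem{LP} P. A. Linnell and M. J. Puls, Zero divisors and $L^p(G)$, II,
{\it New York J. Math.} {\bf 7} (2001), 49--58.
\bibitem{Luc} W. L\"uck, {\it $L^2$-invariants: theory and applications to geometry
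and $K$-theory}, Springer, 2002.
\bibitem{MP} N. Monod and H. D. Petersen, An obstruction to $\ell^p$-dimension,
{\it Ann. Inst. Fourier} {\bf 64} (2014), 1363--1371.
\bibitem{Pul} M. J. Puls, Zero divisors and $L^p(G)$, {\it Proc. Amer. Math. Soc.}
{\bf 126} (1998), 721--728.
\bibitem{Ros} H. P. Rosenthal, On the subspaces of $L^p$ $(p>2)$ spanned by sequences
of independent random variables, {\it Israel J. Math.} {\bf 8} (1970), 273--303.
\bibitem{SZ} L. Saloff-Coste and T. Zheng, Random walks on nilpotent groups driven by
measures supported on powers of generators, {\it Groups Geom. Dyn.} {\bf 9}
(2015), 1047--1129.
\bibitem{Vep} G. Veprev, Localization of eigenfunctions in amenable unimodular random
networks, arXiv:2606.17187.
\end{thebibliography}
\end{document}
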